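# On the $p$-adic Simpson correspondence: the fibres of the Hitchin map

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Notation and conventions. 3. Sen operators and Frobenius. 4. Goldman's form and the size of the Higgs field. 5. Passage to the limit in $p$. 6. Fibres of the Hitchin map.

## 1. Introduction

The $p$-adic Simpson correspondence of Faltings [Fa2] is constructed by Abbes and Gros [AG] as an equivalence between Dolbeault modules and solvable Higgs bundles. Heuer [He2] has extended it to all Higgs bundles on a smooth proper space. It concerns generalized representations, and does not say where the true representations of the fundamental group lie. We prove that on a curve, for $p$ large relative to the genus and the rank, they lie over every point of the Hitchin base. Moreover, their reduction modulo $p$ can be prescribed independently of that point.

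Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, let $X$ be a connected smooth projective curve of genus $g\ge2$ over $C$, and let $\Pi$ be its étale fundamental group. We make no assumption on the reduction of $X$. The Higgs field of a continuous representation $\rho\colon\Pi\to\mathrm{GL}_n(C)$ has a characteristic polynomial
$$h(\rho)\in\mathcal A=\bigoplus_{d=1}^nH^0(X,\Omega_X^{\otimes d}),$$
which is independent of the choices entering the correspondence.

We show that there is an integer $p_0=p_0(g,n)$ with the following property. Let $p\ge p_0$, let $\bar\rho\colon\Pi\to\mathrm{GL}_n(\overline{\mathbb F}_p)$ be any continuous representation, and let $a$ be any point of $\mathcal A$. Then:

- **$\bar\rho$ has a continuous lift $\rho\colon\Pi\to\mathrm{GL}_n(\mathcal O_C)$ with $h(\rho)=a$** (6.1);
- **these lifts are Zariski dense in the spectrum of the universal framed deformation ring of $\bar\rho$** (6.4).

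Taking $a=0$, every representation modulo $p$ lifts to a representation with nilpotent Higgs field. Taking $\bar\rho$ trivial, every spectral curve is that of a representation with pro-$p$ image. We also determine, within a factor $p$, the size of the set of values of $h$ on the lifts satisfying a given congruence.

For $a=0$, the complex model for this result is Simpson's theorem that every representation deforms to a variation of Hodge structure [Si1]. If $h(\rho)$ is regarded as a geometric version of the Hodge–Tate–Sen weights, the arithmetic models are the existence of crystalline lifts, due to Emerton and Gee [EG], and their density, due in general to Böckle, Iyengar and Paškūnas [BIP]. The proofs given here are different from theirs.

The map $h$ was introduced by Heuer [He1], who proposed to study the essential image of representations through its geometry, and who proved its surjectivity in rank one [He3]. In higher rank, representations have been constructed from bundles with strongly semistable reduction [DW] and from periodic Higgs bundles [LSZ]. Xu [Xu] characterized the essential image by a condition on reductions, and Heuer and Xu [HX] proved that it is open. Xu and Zhu [XZ] recently showed that each semistable Higgs bundle of rank two and degree zero with non-zero nilpotent field comes from a representation, for a suitable lifting of $X$. We know of no earlier result in rank $\geq2$ that prescribes an arbitrary spectral curve together with the residual representation.

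We do not answer Faltings' question whether every semistable Higgs bundle of degree zero over $\mathbb C_p$ comes from a representation. Conversely, an answer to that question would not say which residual representations occur over a given point of $\mathcal A$. Our proof gives no explicit value for $p_0$, and leaves the small primes open.

The notation is fixed in §2. In §3 we prove a congruence (3.5) which reduces the study of $h$ near the boundary of a deformation space to its study near the centre. Section 4 bounds Goldman's symplectic form on a family of representations by the size of $h$ on that family (4.2). This is a quantitative form of the isotropy of the nilpotent cone. In §5 we let $p$ tend to infinity. The bound then forces the zero locus of the limit of $h$ to be a complete intersection (5.4). The main theorems are deduced in §6.

## 2. Notation and conventions

**2.1.** Fix $g\ge2$ and $n\ge1$, and put $m=2gn^2$ and $D=\dim\mathcal A=n^2(g-1)+1$. Throughout, $p>8n$ and
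$$\varepsilon=\frac1{p-1}\le\frac1{8n}.$$
We normalize $|p|=1/p$, except in 5.3–5.5. We choose compatible rational powers of $p$, and compatible primitive roots of unity $\zeta_{p^k}$, which trivialize Tate twists. The letter $k$ denotes an integer $\ge0$, and $q=p^k$. For a matrix or tuple $x$, we write $|x|$ for the largest absolute value of an entry, and $x^{[q]}$ for the result of raising each entry to the power $q$.

**2.2.** Remove a point from $X$. Identify the fundamental group of the complement with the free profinite group on $2g$ generators, in such a way that $\Pi$ becomes the profinite completion of the surface group $\Gamma_g$. Let
$$\mathbf R=\operatorname{Hom}(\Gamma_g,\mathrm{GL}_n)\subset\mathrm{GL}_{n,\mathbb Z}^{2g}.$$
A product of commutators has determinant one. Hence $\mathbf R$ is defined by the entries $r_1,\dots,r_{n^2-1}$ of $\prod[x_{2i-1},x_{2i}]-1$ other than the last diagonal entry.

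Let $\bar\rho\colon\Pi\to\mathrm{GL}_n(\mathbb F)$ be continuous, where $\mathbb F$ is a finite subfield of the residue field of $C$. We regard $\mathbb F$ as a subring of $\mathcal O_C/p$. Let $t\in\mathrm{GL}_n(\mathcal O_C)^{2g}$ be the entrywise Teichmüller lift of the tuple defining $\bar\rho$.

Every tuple $x$ with $|x-t|<1$ defines a continuous representation $\rho_x$ of the free profinite group. It factors through $\Pi$ exactly when $x\in\mathbf R$. The same holds for families over closed polydiscs of radius $<1$ about $t$. The universal framed deformation ring of $\bar\rho$ is
$$R_{\bar\rho}=W(\mathbb F)[[x-t]]/(r_1,\dots,r_{n^2-1}).$$

**2.3.** A pro-étale vector bundle $V$ on a smooth rigid space over $C$ carries a canonical Higgs field $\theta$, functorial in $V$ and compatible with pullback. In a toric chart, its components are the Sen operators of the toric tower; this fixes our sign convention. It vanishes if and only if $V$ comes from an analytic vector bundle. See ([RC] 1.0.3), ([He2] §4) and [He1].

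A representation $\rho$ of $\Pi$ defines such a bundle on $X$, by descent of the trivial bundle from the universal pro-finite-étale cover $\widetilde X$. We denote by $h(\rho)$ the tuple of coefficients of the characteristic polynomial of its Higgs field.

**2.4.** Let $y$ be a point of type 2 of the Berkovich curve $X^{\rm an}$. A *coordinate at $y$* is a rational function $T$ with $|T(y)|=1$ whose reduction is a separating transcendence element. The field $\mathcal H(y)$ is then a finite unramified extension of the Gauss completion of $C(T)$.

The rule $|d\log T|_y=1$ defines a norm on differentials at $y$, independent of $T$. For $a=(a_d)\in\mathcal A$, put
$$\|a_d\|=\sup_y|a_d|_y,\qquad\|a\|=\max_d\|a_d\|^{1/d},\qquad\lambda\cdot a=(\lambda^da_d).$$
The supremum is attained on the finite set of points given by the components of the stable model. Indeed, a form that is integral there is a section of a power of the logarithmic cotangent bundle of that model, and so is integral on every semistable model.

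The Gauss completion of a rational function field over $C$ has an orthonormal basis over $C$, because its valuation ring modulo $p$ is free over $\mathcal O_C/p$. The same follows for $\mathcal H(y)$. In a Banach space with an orthonormal basis, Gaussian elimination shows that every finite-dimensional subspace has an orthonormal basis and a retraction of norm $\le1$.

## 3. Sen operators and Frobenius

**3.1.** Let $L$ be a finite unramified extension of the Gauss completion of $C(T)$. Let $\bar L$ be a completed algebraic closure and $G$ the absolute Galois group. Put $L_k=L(T^{1/q})$, so that $\mathcal O_{L_k}=\mathcal O_L[T^{1/q}]$. The completion $L_\infty$ of $\bigcup L_k$ is perfectoid. Denote by $G_\infty\subset G$ its Galois group, and choose $\gamma\in G$ with $\gamma(T^{1/p^j})=\zeta_{p^j}T^{1/p^j}$ for all $j$.

For $0<c\le1$, the $q$-th power map induces ring isomorphisms
$$\mathcal O_{\bar L}/p^{c/q}\simeq\mathcal O_{\bar L}/p^c,\qquad\mathcal O_{L_k}/p^{c/q}\simeq\mathcal O_L/p^c.\tag{3.1.1}$$
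For the second, one uses that $\mathcal O_L/p$ is étale over a localization of $(\mathcal O_C/p)[T]$.

Let $s$ be a finite, possibly empty, set of variables fixed by $G$. Suppose that a semilinear representation of $G$ over $\bar L\langle s\rangle$ has a $G_\infty$-invariant basis in which $\gamma$ has matrix $U\in\mathrm{GL}_n(\mathcal O_{L_k}\langle s\rangle)$, with $|U-1|<1$. Its Sen operator is then
$$\theta_T=q^{-1}\log\operatorname{Nm}(U),\qquad\operatorname{Nm}(U)=U\,\gamma(U)\cdots\gamma^{q-1}(U).\tag{3.1.2}$$
Its characteristic polynomial is $G$-invariant, so has coefficients in $L\langle s\rangle$. In the situation of 2.3, $\theta=\theta_T\,d\log T$.

The next lemma is the usual Tate–Sen descent, with the constants that we need.

**Lemma 3.2.** *Put $\tau=\varepsilon/q$. Let $c\ge3\tau$ be rational, and let $U_0\in\mathrm M_n(\mathcal O_{L_k}\langle s\rangle)$ satisfy $U_0\equiv1\bmod p^{2\tau}$. Let $(U_\sigma)$ be a continuous cocycle of $G$ in $\mathrm{GL}_n(\mathcal O_{\bar L}\langle s\rangle)$ such that*
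$$U_\sigma\equiv1\bmod p^c\quad(\sigma\in G_\infty),\qquad U_\gamma\equiv U_0\bmod p^c.$$
*Then there is $P\in\mathrm{GL}_n(\mathcal O_{\bar L}\langle s\rangle)$ such that the cocycle $P^{-1}U_\sigma\sigma(P)$ is trivial on $G_\infty$, and its value $U$ at $\gamma$ has entries in $\mathcal O_{L_k}\langle s\rangle$ and satisfies $U\equiv U_0\bmod p^{c-\tau}$.*

Indeed, by almost purity the cocycle can be trivialized on $G_\infty$ by a matrix congruent to $1$ modulo $p^{c-\tau}$ ([BC] 3.2.2; the constant $c_1$ there is arbitrarily small here). Its value $U$ at $\gamma$ now has entries in $\mathcal O_{L_\infty}\langle s\rangle$, and $U\equiv U_0\bmod p^{c-\tau}$.

Write $\mathcal O_{L_\infty}\langle s\rangle=\mathcal O_{L_k}\langle s\rangle\oplus Y$. Here $Y$ is the completed sum of the $\mathcal O_L\langle s\rangle T^e$, for $e\in\mathbb Z[1/p]\cap[0,1)$ with denominator $>q$. On each summand, $\gamma-1$ is a scalar dividing $p^\tau$.

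Suppose that the $Y$-component $U''$ of $U$ is divisible by $p^b$, with $b\ge2\tau$. Solve $(\gamma-1)Q=-U''$ with $Q\equiv0\bmod p^{b-\tau}$. Since $U\equiv1\bmod p^{2\tau}$,
$$(1+Q)^{-1}U\gamma(1+Q)\equiv U-U''\pmod{p^{b+\tau}}.$$
Iterating, starting from $b=c-\tau$, proves the lemma.

**Lemma 3.3.** *For $U\in\mathrm M_n(\mathcal O_{L_k})$, the matrices $\operatorname{Nm}(U)$ and $U^{[q]}$ have the same characteristic polynomial modulo $p$.*

We may assume $k\ge1$. For $n=1$, the assertion is that the norm from $\mathcal O_{L_k}/p$ to $\mathcal O_L/p$ is the $q$-th power. After a faithfully flat base change, this extension becomes $B[\eta]/(\eta^q)$ over $B$, where the assertion is clear.

In general, replace $U$ by $U+\operatorname{diag}(z_1,\dots,z_n)$, and $L$ by the Gauss completion of $L(z_1,\dots,z_n)$, with $\gamma$ fixing the $z_i$. The required congruence is polynomial in the $z_i$, so it can afterwards be specialized. The reduction of $U$ now has distinct eigenvalues.

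After an unramified extension of $L$, we have $U=S\Delta S^{-1}$, with $S$ invertible over $\mathcal O_{L_k}$ and $\Delta$ diagonal. The automorphism $\gamma$ is the identity modulo $\pi=\zeta_q-1$. Thus $S^{-1}U\gamma(S)\equiv\Delta\bmod\pi$.

The differences of the diagonal entries are units. An off-diagonal error divisible by $\pi^j$ can therefore be removed modulo $\pi^{j+1}$ by a change of basis congruent to $1$ modulo $\pi^j$. In the limit we obtain
$$P^{-1}U\gamma(P)=\operatorname{diag}(u_i),\qquad u_i\equiv\Delta_{ii}\bmod\pi.$$
Since $\gamma^q$ fixes $P$, the eigenvalues of $\operatorname{Nm}(U)$ are the $\operatorname{Nm}(u_i)$. They satisfy $\operatorname{Nm}(u_i)\equiv u_i^q\equiv\Delta_{ii}^q\bmod p$, because $p$ divides $\pi^q$. This proves the lemma.

The lemma is a multiplicative counterpart of the degeneration of the $p$-curvature to the $p$-th power of a Higgs field [LP].

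**Proposition 3.4.** *Let $\bar\rho\colon G\to\mathrm{GL}_n(\mathbb F)$ and $\rho\colon G\to\mathrm{GL}_n(\mathcal O_C\langle s\rangle)$ be continuous. Assume that $\rho\equiv\bar\rho\bmod p^{nc/q}$, where $c$ is rational and $3\varepsilon\le c\le1/n$.*

*After a finite unramified Galois extension of $L$, depending only on $\bar\rho$, the semilinear representation $\bar L\langle s\rangle^n$ has a $G_\infty$-invariant basis with the following properties. Its matrix $Q$ in the standard basis satisfies $|Q|\le1$ and $|Q^{-1}|\le|p|^{-nc/q}$. The matrix $U$ of $\gamma$ in this basis has entries in $\mathcal O_{L_k}\langle s\rangle$ and satisfies*
$$U\equiv1\bmod p^{(c-\varepsilon)/q}.$$

Indeed, the value group of $L$ is divisible, so its inertia group is pro-$p$. After an unramified extension, the image of $\bar\rho$ is a $p$-group. Conjugating by the Teichmüller lift of a matrix over $\mathbb F$, we may assume that it is upper unipotent.

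Put $\Delta=\operatorname{diag}(1,p^{c/q},\dots,p^{(n-1)c/q})$. Then $\Delta^{-1}\rho\Delta\equiv1\bmod p^{c/q}$. Apply 3.2 with $U_0=1$, and take $Q=\Delta P$.

**Proposition 3.5.** *Let $\rho,\rho'\colon G\to\mathrm{GL}_n(\mathcal O_C)$ be continuous, with*
$$\rho\equiv\bar\rho\bmod p^{3n\varepsilon/q},\qquad\rho'\equiv\rho^{[q]}\bmod p.$$
*Then the characteristic polynomials of $q\,\theta_T(\rho)$ and $\theta_T(\rho')$ are integral and congruent modulo $p^{1/(2n)}$.*

We may again assume $\bar\rho$ upper unipotent. Let $\Delta$ be as in the preceding proof, with $c=3\varepsilon$. That proof, applied to $\rho'$ at level zero, gives a basis $\Delta^qP'$ in which $\gamma$ has a matrix $U'\in\mathrm{GL}_n(\mathcal O_L)$ with $U'\equiv1\bmod p^{2\varepsilon}$.

Choose $P\in\mathrm{GL}_n(\mathcal O_{\bar L})$ with $P^{[q]}=P'$. Choose $U_0\in\mathrm M_n(\mathcal O_{L_k})$ with $U_0^{[q]}\equiv U'\bmod p$. We have
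$$(\Delta^{-1}\rho\Delta)^{[q]}\equiv\Delta^{-q}\rho'\Delta^q\pmod{p^{1-3n\varepsilon}}.$$
By (3.1.1), the cocycle of $\rho$ in the basis $\Delta P$ satisfies the hypotheses of 3.2 with $c=(1-3n\varepsilon)/q$.

Since $1-(3n+1)\varepsilon\ge1/2$, the resulting matrix $U$ satisfies $U^{[q]}\equiv U'\bmod p^{1/2}$. By 3.3, the characteristic polynomials of $\operatorname{Nm}(U)$ and $U'$ agree modulo $p^{1/2}$.

On a closed disc of radius $r$ in $\mathcal O_{\bar L}$, a monic polynomial of degree $n$ has Gauss norm at least $r^n$. Our two polynomials therefore have equally many roots in every such disc with $r>|p|^{1/(2n)}$. Hence their roots can be paired so as to be congruent modulo $p^{1/(2n)}$. All these roots lie in $1+p^{2\varepsilon}\mathcal O_{\bar L}$, where the logarithm is an isometry. We conclude by (3.1.2).

## 4. Goldman's form and the size of the Higgs field

**4.1.** The tangent space of $\mathbf R$ at a representation $\rho$ is $Z^1(\Gamma_g,\operatorname{End}\rho)$. Cup product and trace define Goldman's form $\omega$ on it [Go]. It is given by a universal formula with integer coefficients in the matrices, their inverses and the tangent vectors.

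Over a field of characteristic zero, *an isotropic subspace has dimension at most $gn^2$*. Indeed, put $h^0=\dim H^0(\Gamma_g,\operatorname{End}\rho)$. The coboundaries have dimension $n^2-h^0$. By Poincaré duality, $H^1$ is symplectic of dimension $(2g-2)n^2+2h^0$.

Laumon [La], Faltings [Fa1] and Ginzburg [Gi] proved that the nilpotent cone in the moduli of Higgs bundles is isotropic. We need an approximate version for representations, uniform in $X$ and $p$.

**Theorem 4.2.** *There is a constant $\kappa$, depending only on $n$, with the following property. Let $S$ be the closed unit bidisc over $C$, with coordinates $s_1,s_2$. Let $\sigma\colon S\to\mathbf R$ be analytic, with $|\sigma-t|\le|p|^{3n\varepsilon}$. Let $\delta\in|p|^{\mathbb Q}$ satisfy $\delta\le|p|^{3\varepsilon}$, and assume that $\|h(\rho_{\sigma(s)})\|\le\delta$ for all $s$. Then*
$$|\omega(\partial_1\sigma,\partial_2\sigma)|\le|p|^{-\kappa\varepsilon}\,\delta\quad\text{on }S.$$

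The proof occupies the rest of this section. We show that the two deformation classes are locally almost trivial on $X$, and then use that the topological space of $X$ has dimension one. We write $\alpha\lesssim\beta$ if $\alpha\le|p|^{-c\varepsilon}\beta$ for a constant $c$ depending only on $n$. Norms are *comparable* if each is $\lesssim$ the other.

**4.3.** We may enlarge $C$ so that $|C^\times|=\mathbb R_{>0}$. Let $\mathrm{Sk}$ be the skeleton of the stable model, and $\mathrm{ret}\colon X^{\rm an}\to\mathrm{Sk}$ the retraction. All points of $\mathrm{Sk}$ are now of type 2.

Let $F$ be the Gauss completion of $C(s_1,s_2)$. For a complete extension $L$ of $C$, let $L_F$ be the Gauss completion of $L(s_1,s_2)$. The derivations $\partial_1,\partial_2$ have norm $\le1$ on these fields.

The family $\sigma$ defines a pro-étale vector bundle $V$ on $X\times S$. It is trivial on each $\{x\}\times S$, so its Higgs field has no component along $S$. By extension of coefficients it gives a locally free module $V_F$ over $\widehat{\mathcal O}_X\widehat\otimes_CF$ on $X_{\text{proét}}$.

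Above a point $y\in\mathrm{Sk}$, its fibre is $(\overline{\mathcal H(y)}_F)^n$. The maximum norm $|\cdot|$ on this fibre is Galois invariant, because the representation is integral. Choose $\varpi\in C$ with $|\varpi|=\delta|p|^{-\varepsilon}$. If $|p|^\varepsilon\le|d\log T|_y\le1$, write $\theta=\theta_T\,d\log T$ and put
$$\|v\|=\max_{0\le j<n}|\varpi^{-j}\theta_T^jv|.\tag{4.3.1}$$
Different choices of $T$ give comparable norms. We use the same notation for the associated operator norms.

**Lemma 4.4.** *There is a finite covering of $X$ by affinoids $W$, with boundaries contained in $\mathrm{Sk}$, each having the following properties.*

*(i) There is a unit $T$ on $W$ such that $d\log T$ generates $\Omega_W$, and $|p|^\varepsilon\le|d\log T|\le1$ on $W\cap\mathrm{Sk}$.*

*(ii) On the tower $W_\infty$ of $p$-power roots of $T$, the module $V_F$ has $\widehat{\mathcal O}$-linear derivations $\nabla_1,\nabla_2$ over $\partial_1,\partial_2$. Above $W\cap\mathrm{Sk}$, they satisfy*
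$$\|\nabla_a\|\lesssim1,\qquad\|\gamma^z\nabla_a\gamma^{-z}-\nabla_a\|\lesssim\delta\quad(z\in\mathbb Z_p).$$

Fix $y\in\mathrm{Sk}$ and a coordinate $T$ at $y$. The components of $\mathrm{ret}^{-1}(y)\setminus\{y\}$ are open discs. Call such a disc *bad* if it contains a zero or pole of $T$ or of $dT$. Let $\Sigma$ be a small closed star around $y$ in $\mathrm{Sk}$, and let $W$ be $\mathrm{ret}^{-1}(\Sigma)$ with the bad discs removed.

For $\Sigma$ small, $W$ is an affinoid with boundary in $\Sigma$, and it satisfies (i). Finitely many coordinates at $y$ can be chosen so that no disc is bad for all of them. By compactness of $\mathrm{Sk}$, it suffices to prove (ii) after shrinking $\Sigma$.

*Descent to a vector bundle.* By the maximum principle, the eigenvalues of $\theta_T$ on $W\times S$ have absolute value at most $|\varpi|\le|p|^{2\varepsilon}$. So $\exp(z\theta_T)$ converges for $z\in\mathbb Z_p$. Multiply the action of $\gamma^z$ on $V|_{W_\infty\times S}$ by $\exp(-z\theta_T)$. The new descent datum has zero Higgs field.

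By 2.3, there is therefore an analytic vector bundle $E$ on $W\times S$ such that $V=E\otimes\widehat{\mathcal O}$ on $W_\infty\times S$, with $\gamma^z$ acting on $E$ by $\exp(z\theta_T)$. Let $E_F$ be its extension to $\mathcal O(W)\widehat\otimes F$.

*Comparison of norms.* Put $L=\mathcal H(y)$, and apply 3.4 with $k=0$ and $c=3\varepsilon$. We obtain a basis of $E_F\otimes L'_F$, for an unramified Galois extension $L'/L$, whose maximum norm is comparable to $|\cdot|$.

The Galois translates of this basis span a finitely generated Galois-stable $\mathcal O_{L'_F}$-lattice. It satisfies the same bounds, since $|\cdot|$ is Galois invariant. The group $G_\infty$ acts on it through $\operatorname{Gal}(L'/L)$, so it descends to $\mathcal O_{L_F}$ by unramified descent.

By approximation, the descended lattice has a basis $e$ consisting of elements of $E_F$. The entries and the determinant of $e$ in the standard basis have continuous absolute values. After shrinking $\Sigma$, the maximum norm $|\cdot|_e$ is thus comparable to $|\cdot|$ above all of $\Sigma$.

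Define $\|\cdot\|_e$ by (4.3.1), using $|\cdot|_e$ in place of $|\cdot|$. It is comparable to $\|\cdot\|$. The Cayley–Hamilton theorem gives
$$\|\theta_T\|_e\le|\varpi|,\qquad\|\exp(z\theta_T)-1\|_e\le|\varpi|.\tag{4.4.1}$$

*Derivations bounded at $y$.* Let $\Lambda\subset E_F\otimes L_F$ be the unit ball of $\|\cdot\|_e$ at $y$. It is a free lattice. Put $W^0=W\cap\mathrm{ret}^{-1}(y)$ and $B=\mathcal O^+(W^0)\widehat\otimes\mathcal O_F$. Then $B$ is a smooth formal $\mathcal O_F$-algebra whose special fibre is an integral curve.

Choose a finitely generated $B$-submodule $M$ of the dual of $E_F|_{W^0}$, which generates that dual over $B[1/p]$ and generates $\Lambda^\vee$ over $\mathcal O_{L_F}$. Finitely generated $B$-modules without $p$-torsion are finitely presented ([BL] §1). Hence $M^\vee$ is finitely presented, and is the kernel of a map between finite free modules.

The image of that map is $\mathcal O_F$-flat. The special fibre of $M^\vee$ therefore embeds in a free module over a Dedekind ring, so is projective. By the fibrewise flatness criterion, $M^\vee$ is projective. It generates $\Lambda$, since $B\to\mathcal O_{L_F}$ is flat.

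Being a summand of a free $B$-module, $M^\vee$ has derivations over $\partial_1,\partial_2$. They have norm $\le1$ at $y$.

*Extension to $W$.* The projective module $E_F$ also has derivations over $\partial_1,\partial_2$. On $W^0$ they differ from those just constructed by endomorphisms. Rational functions without poles on $W^0$ are dense in $\mathcal O(W^0)$. After shrinking $\Sigma$, we can therefore approximate these endomorphisms by endomorphisms defined on $W$. This gives derivations $\nabla_a$ of $E_F$ of norm $\le1$ at $y$.

Choose elements $f_1,\dots,f_n$ of $E_F$ that form a basis of $\Lambda$. In this basis, $\|\cdot\|_e$ is defined by an $n^2\times n$ matrix. At $y$, this matrix is integral and has a maximal minor that is a unit. The matrices of the $\nabla_a$ are also integral at $y$.

By continuity, these bounds hold up to a factor $|p|^{\pm\varepsilon}$ on a smaller star. There $\|\cdot\|_e$ is comparable to $|\cdot|_f$, and $\|\nabla_a\|\lesssim1$.

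Finally, extend $\nabla_a$ to $V_F|_{W_\infty}$ by $\widehat{\mathcal O}$-linearity. Its conjugate by $\gamma^z$ is its conjugate by $\exp(z\theta_T)$. The second bound in (ii) follows from (4.4.1).

**4.5.** We now prove 4.2. Let $(W_i)$ be the covering of 4.4, with derivations $\nabla_{a,i}$. For the pro-étale covering $(W_{i,\infty})$, consider the Čech cocycles
$$u^a_{ij}=\nabla_{a,j}-\nabla_{a,i},\qquad\xi_{ijl}=\operatorname{tr}(u^1_{ij}u^2_{jl}).$$
The cocycle $u^a$ represents the torsor of derivations of $V_F$ over $\partial_a$. The same torsor is trivialized on $\widetilde X$ by the derivation that kills the standard basis. Its class is therefore, up to sign, the image of the group cocycle $(\partial_a\rho_\sigma)\rho_\sigma^{-1}$. Thus
$$[\xi]=\omega(\partial_1\sigma,\partial_2\sigma)\cdot\eta,$$
where $\eta$ is a generator of $H^2(\Pi,\mathbb Z_p)=H^2(X,\mathbb Z_p)$.

By 4.4, above $\mathrm{Sk}$ we have $|\xi_{ijl}|\lesssim1$. Moreover, the action of $\mathbb Z_p^3$ on the three towers changes $\xi_{ijl}$ by a term of norm $\lesssim\delta$. The Shilov boundary of $W_i\cap W_j\cap W_l$ lies in $\mathrm{Sk}$. By the maximum principle on its pro-finite-étale covers, both bounds hold everywhere.

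Let $\mu\colon F\to C$ be a $C$-linear form of norm $\le1$. For a constant $c$ depending only on $n$, the cocycle $\xi'=p^{c\varepsilon}\mu(\xi)$ takes values in $\widehat{\mathcal O}^+$. We may also arrange that it is invariant under the groups of the towers modulo $p^b$, where $|p|^b=\delta$.

Its reduction modulo $p^b$ thus descends to a cocycle for the open covering $(W_i)$. The topological space underlying the adic curve $X$ has cohomological dimension $\le1$ ([dJP] 2.5.8). So the class of $\xi'$ in $H^2(X_{\text{proét}},\widehat{\mathcal O}^+/p^b)$ is zero. Its class in $H^2(X_{\text{proét}},\widehat{\mathcal O}^+)$ is therefore divisible by $p^b$.

By the primitive comparison theorem ([Sc] 5.1), the map $\mathcal O_C\,\eta\to H^2(X_{\text{proét}},\widehat{\mathcal O}^+)$ is an almost isomorphism. Hence
$$|\mu(\omega(\partial_1\sigma,\partial_2\sigma))|\le|p|^{-c\varepsilon}\delta.$$
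Letting $\mu$ run through the coordinate forms of an orthonormal basis of $F$ proves 4.2.

## 5. Passage to the limit in $p$

**5.1.** Choose coordinates $T_j$ at the points $y_j$ given by the components of the stable model. They embed $\mathcal A$, with the norm $\max_d\|a_d\|$, isometrically in $\bigoplus_j\mathcal H(y_j)^n$. Choose an orthonormal basis of $\mathcal A$ and a retraction of norm $\le1$ (2.4). Together they give a linear map
$$\mathrm{pr}\colon\bigoplus_j\mathcal H(y_j)^n\longrightarrow C^D.$$

Consider the closed polydisc of dimension $m$
$$B_k=\{x:\ |x-t|\le|p|^{3n\varepsilon/q}\}.$$
For every $x\in B_k$, the representation $\rho_x$ can be restricted to the Galois groups of the $\mathcal H(y_j)$, whether or not $x$ lies in $\mathbf R$. Apply $\mathrm{pr}$ to the coefficients of the characteristic polynomials of the $q\,\theta_{T_j}(\rho_x)$. By 3.4 and (3.1.2), this defines an analytic map $H_k\colon B_k\to C^D$, and
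$$H_k(x)=q\cdot h(\rho_x)\qquad(x\in\mathbf R\cap B_k).\tag{5.1.1}$$
The construction commutes with change of coefficients. So (5.1.1) also holds for points with values in finite local $C$-algebras.

Put $t'=t^{[q]}$, the Teichmüller tuple of $\bar\rho^{[q]}$. Let $H'$ be the corresponding map of level zero, defined on $|x-t'|\le|p|^{3n\varepsilon}$. Then
$$|H'|\le1,\qquad|H'(t')|\le|p|^{1/(2n)},\qquad|H_k(x)-H'(x^{[q]})|\le|p|^{1/(2n)}.\tag{5.1.2}$$
The first two bounds follow from 3.4, with $c=3\varepsilon$ and $c=1/n$ respectively. The third is 3.5.

**Theorem 5.2.** *There is an integer $p_0$, depending only on $g$ and $n$, such that the following holds for $p\ge p_0$ and for all $C$, $X$, $\bar\rho$ and $k$. Let $b\in C^D$ with $|b|\le|p|$. Suppose that $f\in\mathcal O_C[[x-t]]$ lies in the ideal*
$$(r_1^q,\dots,r_{n^2-1}^q,\ H_k-b)\subset\mathcal O(B_k).$$
*Then the coefficient of $(x-t)^J$ in $f$ is a non-unit for every $J\in\{0,\dots,q-1\}^m$.*

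**5.3.** Suppose that there is a sequence of counterexamples, indexed by $i$, with $p_i\to\infty$. We attach the index $i$ to their data when necessary. Rescale the absolute value of $C_i$ so that $|p_i|^{\varepsilon_i}=1/2$. Then
$$|p_i|\longrightarrow0,\qquad|p_i|^{-\kappa\varepsilon_i}=2^\kappa.$$

Fix a non-principal ultrafilter; all limits below are taken along it. Let $K$ be the ring of bounded sequences in $\prod C_i$, modulo those tending to zero. It is a complete algebraically closed non-archimedean field, non-trivially valued and of characteristic zero.

We say that series $\phi_i\in C_i\langle z\rangle$ *converge* to $\phi\in K\langle z\rangle$ if their coefficients represent those of $\phi$, are uniformly bounded, and tend to zero with the degree uniformly in $i$. Every $\phi$ is such a limit. Convergence is compatible with sums, products, derivatives, evaluation and Gauss norms.

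The tuples $t'_i$ define a point $t'\in\mathrm{GL}_n(K)^{2g}$. The series $H'_i$ are bounded by $1$ on polydiscs of radius $2^{-3n}$. On all smaller polydiscs, they therefore converge to an analytic map $H$, defined on $|x-t'|<2^{-3n}$. In this open polydisc, put
$$Z=\{x\in\mathbf R_K:\ H(x)=0\}.$$
We have $r_j(t'_i)\equiv0\bmod p_i$. Together with (5.1.2), this shows that $t'\in Z$.

**Lemma 5.4.** *The space $Z$ has dimension at most $gn^2$.*

Suppose otherwise. Stratify $\mathbf R_{\mathbb Q}$ by finitely many smooth locally closed subschemes. A component of $Z_{\rm red}$ of dimension $>gn^2$ has a non-empty smooth open subset contained in one stratum $Y$. By 4.1, $\omega$ does not vanish on its tangent spaces. There is thus an analytic map $\sigma$ from the closed unit bidisc over $K$ to $Z\cap Y$ such that
$$\omega(\partial_1\sigma,\partial_2\sigma)(0)\ne0.$$

Shrinking and rescaling the bidisc, we may assume that $\sigma$ lands in a principal open subset of affine space with the following property. On it, $Y$ is defined by polynomials over $\mathbb Z$, equal in number to its codimension, and one maximal minor of their Jacobian is invertible.

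Choose maps $\sigma_i$ over $C_i$ converging to $\sigma$. These polynomials, evaluated on $\sigma_i$, tend to zero in Gauss norm. The minor, and the function defining the principal open subset, are units with uniformly bounded inverses. Newton's method in $C_i\langle s_1,s_2\rangle$ therefore changes $\sigma_i$ by a term tending to zero so that it lands in $Y$, and hence in $\mathbf R$.

Since $H\circ\sigma=0$, the Gauss norm of $H'_i\circ\sigma_i$ tends to zero. By (5.1.1), Theorem 4.2 applies to $\sigma_i$, with residual representation $\bar\rho_i^{[q_i]}$ and with numbers $\delta_i\to0$. It gives
$$|\omega(\partial_1\sigma_i,\partial_2\sigma_i)(0)|\le2^\kappa\delta_i\longrightarrow0.$$
This contradicts the choice of $\sigma$.

**5.5.** We finish the proof of 5.2. By 5.4, there are $gn^2$ linear forms $\ell$ in $x-t'$ such that $t'$ is an isolated zero of
$$\Phi=(r_1,\dots,r_{n^2-1},\ H,\ \ell).$$
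The number of components of $\Phi$ is $(n^2-1)+D+gn^2=m$. They therefore form a system of parameters at $t'$.

Choose an integer $c>3n$ large enough, and use the coordinates $z=(x-t')/p^{c\varepsilon}$. There are an integer $\mu\geq1$ and a matrix $M\in\mathrm M_m(K\langle z\rangle)$ with
$$(z_1^\mu,\dots,z_m^\mu)^{\mathsf t}=M\,\Phi.$$
For two systems of parameters related in this way, one has $((z_1^\mu,\dots,z_m^\mu):\det M)=(\Phi)$ in $K[[z]]$ ([Ku], Appendix E). In particular,
$$\det M\notin(z_1^\mu,\dots,z_m^\mu)K[[z]].\tag{5.5.1}$$

Choose $M_i$ and linear forms $\ell_i$ converging to $M$ and $\ell$. Over $C_i$, use the coordinates $w=(x-t)/p^{c\varepsilon/q}$ on a subdisc of $B_k$, and put
$$\Phi_i(w)=\bigl(r_1(x)^q,\dots,r_{n^2-1}(x)^q,\ H_k(x)-b,\ \ell_i(x^{[q]})\bigr).$$
Write $o(1)$ for a term whose Gauss norm tends to zero.

The $z$-coordinate of $x^{[q]}$ is $w^{[q]}+o(1)$, and $r_j(x)^q\equiv r_j(x^{[q]})\bmod p$. By (5.1.2), the components of $\Psi=M_i(w^{[q]})\,\Phi_i(w)$ therefore satisfy
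$$\Psi_j=w_j^{\mu q}+o(1).$$

It follows that the products $\Psi^Iw^J$, for $I\in\mathbb N^m$ and $J\in\{0,\dots,\mu q-1\}^m$, form an orthonormal basis of $C_i\langle w\rangle$. This basis differs uniformly by $o(1)$ from the monomial basis. The ideal $(\Psi)$ lies in the closed span of the basis elements with $I\ne0$. Hence, for a bounded sequence of elements of these ideals, the coefficients of the monomials with all exponents $<\mu q$ tend to zero uniformly.

By hypothesis $f\in(\Phi_i)$. By Cramer's rule, $f\cdot\det M_i(w^{[q]})\in(\Psi)$, and this sequence is bounded. Write
$$f=\sum_{J\in\{0,\dots,q-1\}^m}w^Jf_J(w^{[q]}),\qquad f_J\in\mathcal O_{C_i}\langle z\rangle.$$
As we have counterexamples, for each $i$ there is an index $J=J_i$ such that the coefficient of $(x-t)^J$ in $f$ is a unit. Then
$$|f_J(0)|=|p|^{c\varepsilon|J|/q}\ge2^{-cm}.$$
The coefficientwise limit $f_\infty$ of the $f_{J_i}$ is thus a unit of $K[[z]]$.

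For $I\in\{0,\dots,\mu-1\}^m$, the coefficient of $z^I$ in $f_J\det M_i$ is the coefficient of $w^{J+qI}$ in $f\cdot\det M_i(w^{[q]})$. It therefore tends to zero. So $f_\infty\det M\in(z_1^\mu,\dots,z_m^\mu)$, contradicting (5.5.1). This proves 5.2.

## 6. Fibres of the Hitchin map

**Theorem 6.1.** *Assume $p\ge p_0(g,n)$. Let $\bar\rho\colon\Pi\to\mathrm{GL}_n(\overline{\mathbb F}_p)$ be continuous. For $k\geq0$, let $\mathcal D_k$ be the set of continuous representations $\Pi\to\mathrm{GL}_n(\mathcal O_C)$ congruent to $\bar\rho$ modulo $p^{3n\varepsilon/p^k}$. Then*
$$\{a\in\mathcal A:\|a\|\le p^{k-1}\}\ \subset\ h(\mathcal D_k)\ \subset\ \{a\in\mathcal A:\|a\|\le p^k\}.$$
*In particular, for every $a\in\mathcal A$, the representation $\bar\rho$ has a lift $\rho$ with $h(\rho)=a$.*

Indeed, $\mathcal D_k$ is the set of $C$-points of $\mathbf R\cap B_k$. The second inclusion follows from (5.1.1) and (5.1.2).

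If $\|a\|\le p^{k-1}$, then $b=q\cdot a$ satisfies $|b|\le|p|$. By 5.2, the ideal $(r_j^q,H_k-b)$ does not contain $1$. By the Nullstellensatz it has a zero $x\in B_k$. Then $x\in\mathbf R$ and $h(\rho_x)=a$.

**Lemma 6.2.** *Fix $X$, $\bar\rho$ and $a$. There is an integer $\nu\geq1$ such that, for every $k$, the $\nu$-th power of the nilradical of*
$$\mathcal O(B_k)/(r_1,\dots,r_{n^2-1},\ H_k-q\cdot a)$$
*is zero.*

By (5.1.1), the completed local ring at a point $\rho$ pro-represents the framed deformations of $\rho$, over finite local $C$-algebras $A$, whose Higgs field has characteristic polynomial $a$ over $A$.

The functor from representations to pro-étale vector bundles is exact and fully faithful ([He4] 5.2). Its image is closed under extensions, since $H^1(\widetilde X,\widehat{\mathcal O})=0$ ([He4] §4).

Heuer's correspondence is an exact $C$-linear equivalence between pro-étale vector bundles and Higgs bundles ([He2] 1.1 and 5.1). It is given by tensoring with an invertible module over the algebra generated by the Higgs field. Corresponding objects are thus locally isomorphic, compatibly with their Higgs fields and their endomorphisms.

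The composite functor therefore identifies the deformations of $\rho$ over $A$ with those of its Higgs bundle, and preserves characteristic polynomials over $A$. This Higgs bundle is semistable of degree zero ([HX] 9.3.2).

The semistable Higgs bundles of rank $n$ and degree zero with characteristic polynomial $a$ form an algebraic stack of finite type over $C$ [Si2]. Choose a smooth atlas of finite type, and an integer $\nu$ such that the $\nu$-th power of its nilradical is zero. Our completed local ring and a completed local ring of this atlas are versal for the same deformation problem. They become isomorphic after adjoining formal variables. By excellence, $\nu$ has the required property.

**6.3.** The scheme $\mathbf R_{\mathbb C}$ is an irreducible normal complete intersection of codimension $n^2-1$ ([Si2] 11.1). It has rational singularities, by a theorem of Budur [Bu].

Enlarging $p_0(g,n)$, we may therefore assume that the $r_j$ form a regular sequence along $\mathbf R_{\mathbb F_p}$, and that $\mathbf R_{\mathbb F_p}$ is $F$-rational ([Ha], [MS]). Being Gorenstein, it is strongly $F$-regular. In particular, $R_{\bar\rho}$ has no $p$-torsion and $R_{\bar\rho}/p$ is a domain.

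Glassbrenner's form of Fedder's criterion ([Gl] 2.3) then gives the following. If $\bar f\in\mathbb F[[x-t]]$ is non-zero in $R_{\bar\rho}/p$, then for all large $q$ the series
$$\bar f\cdot(r_1\cdots r_{n^2-1})^{q-1}$$
contains a monomial all of whose exponents are $<q$.

**Theorem 6.4.** *Assume $p\ge p_0(g,n)$. For every continuous $\bar\rho\colon\Pi\to\mathrm{GL}_n(\mathbb F)$ and every $a\in\mathcal A$, the lifts $\rho\colon\Pi\to\mathrm{GL}_n(\mathcal O_C)$ of $\bar\rho$ with $h(\rho)=a$ are Zariski dense in $\operatorname{Spec}R_{\bar\rho}$.*

Suppose that a non-zero element of $R_{\bar\rho}$ vanishes at all these lifts. Dividing by a power of $p$, we may assume that it is non-zero modulo $p$. Represent it by $f_0\in W(\mathbb F)[[x-t]]$.

By 6.2 and the Nullstellensatz, $f_0^\nu$ lies in the ideal $(r_j,H_k-q\cdot a)$ of $\mathcal O(B_k)$ for every $k$. Hence
$$f=f_0^\nu\,(r_1\cdots r_{n^2-1})^{q-1}\in(r_1^q,\dots,r_{n^2-1}^q,\ H_k-q\cdot a).$$
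For large $k$, Theorem 5.2 says that $f$ modulo $p$ contains no monomial with all exponents $<q$. This contradicts 6.3.

**Corollary 6.5.** *Assume $p\ge p_0(g,n)$. Over every point of $\mathcal A$, and for every $\bar\rho$, there is a Higgs bundle associated with an irreducible representation of $\Pi$ that lifts $\bar\rho$.*

Indeed, the reducible representations form a proper closed subset of the integral scheme $\mathbf R_{\mathbb Q}$. Choose a regular function on $\mathbf R$ that vanishes on this subset but not on $\mathbf R_{\mathbb Q}$. By flatness, it has non-zero image in $R_{\bar\rho}$. By 6.4, it is non-zero at some lift of $\bar\rho$ over the given point.
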